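\documentclass[a4paper, 12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern, amsmath, amsthm, amssymb, booktabs, enumitem, tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}
\setenumerate[1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\A{\mathbb A}
\newcommand\PP{\mathbb P}
\newcommand\V{\mathbb V}
\newcommand\Ga{\mathbb G_a}
\newcommand\SL{\operatorname{SL}_2}
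\newcommand\Gr{\operatorname{Gr}}

\title{Fano compactifications of affine space\\ with terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Only four of the 17 families of smooth Fano 3-folds of Picard number one contain a compactification of affine 3-space. We study Hirzebruch's compactification problem for factorial varieties with terminal singularities. We prove that at least 15 of the 17 families then occur, including the prime Fano 3-folds of genus $3$, $4$, $6$, $7$ and~$8$. For every $n \geq 3$, we prove that affine $n$-space is the complement of a hyperplane section in a factorial terminal hypersurface of degree $d$ if and only if $d \leq n+1$.
\end{abstract}

\tableofcontents

\section{Introduction}

All varieties are defined over~$\mathbb C$. Hirzebruch \cite{Hir54} asked for the compactifications of affine space $\A^n$ with second Betti number one. For smooth projective 3-folds, the answer is due to Furushima, Mukai, Nakayama, Peternell, Prokhorov and Schneider (see \cite{Fur93} and its references). Such a compactification is $\PP^3$, the quadric, the quintic del Pezzo 3-fold or a prime Fano 3-fold of genus~$12$. These are four of the 17 families of smooth Fano 3-folds of Picard number one (see \cite{IP99}).

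In the Minimal Model Program, the natural form of the problem allows terminal singularities. Singular Fano compactifications of $\A^3$ were studied by Furushima \cite{Fur04} and Prokhorov \cite{Pro16}. Compactifications into Mori fibre spaces over a curve were constructed in \cite{DKP22}, and the possible degrees of del Pezzo fibrations containing $\A^3$ are all realised in \cite{DKN24}. We consider the corresponding question for Fano varieties. A factorial terminal Fano 3-fold of Picard number one has a smoothing with the same Picard number, index and degree (\cite{Nam97}, \cite{JR11}), so it belongs to one of the 17 families. Which families contain a compactification of~$\A^3$?

The difficult families are those of index one and small genus. To our knowledge, the examples of index one known so far have genus at least~$9$. At the other end of the list, quartic 3-folds are birationally rigid if they are smooth \cite{IM71}, or factorial with ordinary double points \cite{Mel04}. Our first result shows that terminal hypersurfaces nevertheless compactify affine space throughout the Fano range.

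\begin{theorem*}[see Theorem~\ref{mai:hyp}]
Let $n \geq 3$. There is a factorial terminal hypersurface of degree $d$ in $\PP^{n+1}$ in which the complement of a hyperplane section is $\A^n$ if and only if $d \leq n+1$.
\end{theorem*}

For $n = 3$ and $d = 4$, one can take
\begin{equation} \label{eqn:quartic}
a_0^2 a_3^2 - 6 a_0 a_1 a_2 a_3 + 4 a_0 a_2^3 + 4 a_1^3 a_3 - 3 a_1^2 a_2^2 + a_0^3 a_1 + t^4 = 0.
\end{equation}
This quartic has one singular point, of type $cE_6$, and its open subset $a_0 \neq 0$ is~$\A^3$. In particular, it does not satisfy the irrationality predicted in \cite[Conjecture~1.3]{AK16}.

Our second result answers the question for all but two families.

\begin{theorem*}[see Theorem~\ref{mai:fano}]
Each of the 17 families, except possibly those of index one and genus $2$ or~$5$, contains a factorial terminal compactification of~$\A^3$.
\end{theorem*}

Table~\ref{tab:overview} lists the new cases. We claim no novelty for index at least $2$ or genus at least~$9$, but we include short proofs for the singular examples needed there. We do not decide genus $2$ or genus~$5$. In genus $5$, we construct instead a compactification of the Koras--Russell cubic, which is diffeomorphic but not isomorphic to~$\A^3$.

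\begin{table}[h]
\centering
\caption{Compactifications of $\A^3$ of index one and small genus\label{tab:overview}}
\medskip
\begin{tabular}{cll}
\toprule
genus & 3-fold & obtained from\\
\midrule
$3$ & $X_4 \subseteq \PP^4$ & a curve of $E_6$ singularities\\
$4$ & $X_{2,3} \subseteq \PP^5$ & a curve of $D_4$ singularities\\
$6$ & double cover of $\Gr(2,5) \cap \PP^6$ & a curve of $A_2$ singularities\\
$7$ & $X_{12}$ & a Sarkisov link from a cubic 3-fold\\
$8$ & $\Gr(2,6) \cap \PP^9$ & a curve of $A_1$ singularities\\
\bottomrule
\end{tabular}
\end{table}

We outline the proof. An equation that is linear in one variable easily defines an affine space, but in degree $n+1$ it gives a point of multiplicity at least~$n$, which is not terminal. We use equations that become linear only after a non-linear change of coordinates. After the Tschirnhaus substitution, an invariant of binary forms with leading coefficient $a_0 = 1$ no longer depends on the next coefficient~$a_1$. Adding a multiple of $a_1$ to such an invariant therefore gives the equation of a graph. The unperturbed variety has canonical singularities and an action of~$\SL$. Its crepant centres are invariant, so none of them lies at infinity, and the perturbation removes them all. This avoids computing the singularities at infinity. In genus~$7$, we use a weighted blowup and a 2-ray game instead.

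\subsection*{Organization of the paper}
Section~\ref{sec:pre} collects the facts we need on singularities, factoriality and binary forms. In Section~\ref{sec:con}, we give a criterion for a deformation to be terminal and prove Theorem~\ref{mai:hyp}. In Section~\ref{sec:fano}, we prove Theorem~\ref{mai:fano}, one family at a time.

\section{Preliminaries} \label{sec:pre}

We write $\V(f)$ for the zero scheme of $f$, and $P_x$ for the point where only the coordinate $x$ is non-zero. For singularities of pairs we follow \cite{KM98}.

\subsection{Singularities}

A divisor over a canonical variety is \textbf{crepant} if it is exceptional with discrepancy zero. There are finitely many crepant divisors \cite[Proposition~2.36]{KM98}. A Gorenstein 3-fold singularity is terminal if and only if it is an isolated compound Du Val singularity \cite{Rei83}.

\begin{lemma} \label{lem:inversion}
Let $X$ be a normal Gorenstein variety and $Z \subseteq X$ a Cartier divisor with canonical singularities. After replacing $X$ by a neighbourhood of~$Z$, the pair $(X, Z)$ is plt, $X$ is canonical, and no crepant divisor over $X$ has centre contained in~$Z$.
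\end{lemma}

\begin{proof}
The pair is plt near $Z$ by inversion of adjunction \cite[Theorem~5.50]{KM98}. Since $K_X + Z$ is Cartier, every exceptional divisor $E$ has $a(E, X, Z) \geq 0$. This means $a(E, X) \geq \operatorname{ord}_E Z$.
\end{proof}

\subsection{Factoriality}

\begin{definition}
A \textbf{terminal compactification} of $\A^n$ is a projective variety $X$ with terminal singularities and a prime Cartier divisor~$S$, the \textbf{boundary}, such that $X \setminus S \cong \A^n$.
\end{definition}

\begin{lemma} \label{lem:factorial}
A terminal compactification of $\A^n$ is a factorial Fano variety with class group~$\mathbb Z \cdot S$.
\end{lemma}

\begin{proof}
The class group of $\A^n$ is trivial, so $S$ generates that of~$X$. Hence $X$ is factorial, $S$ is ample and $-K_X \sim rS$ for an integer~$r$. A rational variety with terminal singularities has no effective canonical divisor, so $r > 0$.
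\end{proof}

The integer $r$ is the \textbf{index}. For a 3-fold of index one, the \textbf{genus} $g$ is defined by $(-K_X)^3 = 2g-2$. The 17 families are $\PP^3$, the quadric, five families of index $2$ with $S^3 = 1, \ldots, 5$, and ten families of index one with $g = 2, \ldots, 10, 12$.

\subsection{Binary forms}

The group $\SL$ acts on the binary forms $\sum_i \binom mi a_i x^{m-i} y^i$. The subgroup $\Ga$ of translations $x \mapsto x + sy$ corresponds to the derivation $\delta a_i = i a_{i-1}$. The translates of the open set $a_0 \neq 0$ under $\SL$ cover~$\PP^m$. We use repeatedly the following standard fact.

\begin{lemma} \label{lem:slice}
Let $\Ga$ act on an affine scheme $M$ with derivation~$\delta$, and let $b$ be a function on $M$ such that $\delta b$ is a non-zero constant. Then $M \cong \A^1 \times \V(b)$, where $b$ is the coordinate on $\A^1$ and invariant functions are pulled back from $\V(b)$. In particular, $\V(\Phi + \lambda b) \cong \V(b)$ for every invariant function $\Phi$ and every $\lambda \neq 0$.
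\end{lemma}

\begin{proof}
The action map $\Ga \times \V(b) \to M$ is an isomorphism, and $\V(\Phi + \lambda b)$ is the graph of~$-\Phi/\lambda$.
\end{proof}

\begin{notation} \label{not:invariants}
The discriminant of a cubic and the two invariants of a quartic are
\begin{align*}
\Delta &= a_0^2 a_3^2 - 6 a_0 a_1 a_2 a_3 + 4 a_0 a_2^3 + 4 a_1^3 a_3 - 3 a_1^2 a_2^2,\\
I &= a_0 a_4 - 4 a_1 a_3 + 3 a_2^2,\\
J &= a_0 a_2 a_4 + 2 a_1 a_2 a_3 - a_0 a_3^2 - a_1^2 a_4 - a_2^3.
\end{align*}
On the patch $a_0 = 1$, we replace the coordinates $a_2, a_3$ by
\[
q = a_2 - a_1^2, \qquad w = a_3 - 3 a_1 a_2 + 2 a_1^3.
\]
Then
\begin{equation} \label{eqn:cusp}
\Delta = w^2 + 4q^3, \qquad J = qI - w^2 - 4q^3.
\end{equation}
\end{notation}

\section{Constructing compactifications by deformation} \label{sec:con}

In this section, we prove the result on hypersurfaces.

\begin{maintheorem} \label{mai:hyp}
Let $n \geq 3$ and $d \geq 1$. There is a hypersurface of degree $d$ in $\PP^{n+1}$ which is a terminal compactification of~$\A^n$, with boundary a hyperplane section, if and only if $d \leq n+1$.
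\end{maintheorem}

\subsection{A criterion for terminal singularities}

\begin{proposition} \label{pro:criterion}
Let $\mathcal X \to \A^1$ be a flat projective morphism with fibres~$X_\lambda$, and let $\mathcal S \subseteq \mathcal X$ be a closed subset with fibres~$S_\lambda$. Assume that
\begin{enumerate}
\item $Z = X_0$ is a Gorenstein variety with canonical singularities,
\item $X_\lambda \setminus S_\lambda$ is smooth for every $\lambda \neq 0$, and
\item a connected algebraic group acts on~$Z$, and the translates of $Z \setminus S_0$ cover the singular locus of~$Z$.
\end{enumerate}
Then $X_\lambda$ has terminal singularities for general~$\lambda$.
\end{proposition}

\begin{proof}
A connected group fixes each of the finitely many crepant divisors over~$Z$. Their centres are therefore invariant subvarieties of the singular locus. By~(3), no such centre lies in~$S_0$.

Let $n = \dim Z$. After shrinking the base around~$0$, the total space $\mathcal X$ is a normal Gorenstein variety and the conclusions of Lemma~\ref{lem:inversion} hold for $(\mathcal X, Z)$. Shrinking again, we may assume that every crepant divisor over $\mathcal X$ dominates the base. By \cite[Corollary~1.4.3]{BCHM10}, there is a projective birational morphism $\pi\colon \mathcal Y \to \mathcal X$ with $\mathcal Y$ terminal and $K_{\mathcal Y} = \pi^* K_{\mathcal X}$. The central fibre $Z' = \pi^* Z$ is the strict transform of~$Z$. The pair $(\mathcal Y, Z')$ is plt, so $Z'$ is normal. By adjunction, $K_{Z'}$ is the pull-back of~$K_Z$.

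Suppose that $\pi$ has an exceptional divisor~$E$. Then $\pi(E)$ dominates the base, has dimension at most $n-1$, and lies in $\mathcal S$ by~(2). Since $E$ is proper over the base, it meets the Cartier divisor~$Z'$. A component $F$ of $E \cap Z'$ has dimension $n-1$, while $\pi(F) \subseteq \pi(E) \cap Z$ has dimension at most $n-2$. So $F$ is a crepant divisor over $Z$ with centre in~$S_0$, a contradiction.

Hence $\mathcal X$ is terminal, and so is its general fibre.
\end{proof}

\subsection{Hypersurfaces of index one}

Let $d \geq 4$, and write $d = 4k + j$ with $0 \leq j \leq 3$. Give $\PP^d$ the coordinates $a_0, \ldots, a_3, t_1, \ldots, t_{d-3}$, with $\SL$ acting trivially on the~$t_i$. Let $\Lambda$ be the linear system of the invariant forms
\[
G = \sum_{i=0}^k \Delta^i\, g_{d-4i}(t_1, \ldots, t_{d-3}),
\]
where $g_l$ is homogeneous of degree~$l$.

\begin{lemma} \label{lem:canonical}
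A general member $Z$ of $\Lambda$ is a variety with canonical singularities.
\end{lemma}

\begin{proof}
A cusp has log canonical threshold $5/6$, so $(\PP^3, \frac56 \V(\Delta))$ is log canonical by~\eqref{eqn:cusp}. Its boundary has degree $10/3 \leq 4$, so the cone $(\A^4, \frac56 \V(\Delta))$ is also log canonical. Taking the product with $\A^{d-3}$ and projectivising, we find that
\[
\Bigl(\PP^d,\ \tfrac56 \V(\Delta) + \sum_i \V(t_i)\Bigr)
\]
is log canonical.

Let $v$ be a divisorial valuation over~$\PP^d$, with log discrepancy $A(v)$. Put $\mu = v(\Delta)$ and $\tau = \min_i v(t_i)$. Then
\[
A(v) \geq \tfrac56 \mu + (d-3)\tau, \qquad v(\Lambda) \leq \min(d\tau,\ k\mu + j\tau).
\]
We claim that $A(v) > v(\Lambda)$. This is clear if $\tau = 0$. If $\mu \geq 4\tau > 0$, then $A(v) \geq (d + \frac13)\tau$. If $\mu < 4\tau$, then
\[
A(v) - (k\mu + j\tau) \geq (4k-3)\tau - (k - \tfrac56)\mu > \tfrac13 \tau.
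\]
This proves the claim.

In particular, $\Lambda$ has no fixed component. Bertini's theorem on a log resolution of its base ideal now shows that $(\PP^d, Z)$ is plt. So $Z$ is normal, hence irreducible, and klt. Being Gorenstein, it is canonical.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem~\ref{mai:hyp}}}]
The condition $d \leq n+1$ is necessary by Lemma~\ref{lem:factorial} and adjunction.

For $d \leq 2$, take a hyperplane or a smooth quadric. For $3 \leq d \leq n$, take $\V(x u^{d-1} + t_1^d + \ldots + t_n^d)$ with the prime boundary $\V(u)$. Its only singular point is~$P_x$. The section $t_n = 0$ has a Brieskorn singularity there, which is canonical because $\frac1{d-1} + \frac{n-1}d > 1$. So $P_x$ is terminal by Lemma~\ref{lem:inversion}.

Now let $d = n+1$. Choose a general $G$ as above and define
\[
X_\lambda = \V(G + \lambda a_0^{d-1} a_1) \subseteq \PP^d, \qquad S_\lambda = X_\lambda \cap \V(a_0).
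\]
By~\eqref{eqn:cusp}, on the patch $a_0 = 1$ the form $G$ is a polynomial in $q$, $w$ and the~$t_i$. For $\lambda \neq 0$ we can solve for~$a_1$, so $X_\lambda \setminus S_\lambda \cong \A^n$.

We check that $S_\lambda$ is reduced and irreducible. The restriction of $\Delta$ to $\V(a_0)$ is $\Delta_0 = a_1^2(4a_1a_3 - 3a_2^2)$. If $d = 4$, apply Eisenstein's criterion to the second factor. If $d \geq 5$, the restriction of $\Lambda$ has no fixed component, and its image has dimension at least two, as the functions $t_2/t_1$ and $\Delta_0/t_1^4$ show. So Bertini's theorem applies.

Finally, we check the hypotheses of Proposition~\ref{pro:criterion}. Condition~(1) is Lemma~\ref{lem:canonical}, and (2) was shown above. The translates of $Z \setminus S_0$ cover all points of $Z$ except those with $a_0 = \ldots = a_3 = 0$. At these points $Z$ is smooth, because $g_d$ is general. So (3) holds, and a general $X_\lambda$ is terminal.
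\end{proof}

\section{Fano 3-folds containing affine space} \label{sec:fano}

In this section, we prove the result on 3-folds.

\begin{maintheorem} \label{mai:fano}
There are terminal compactifications of $\A^3$
\begin{enumerate}[label=(\alph*)]
\item of index one and genus~$g$, for every $g \in \{3, 4, 6, 7, 8, 9, 10, 12\}$,
\item in each of the seven families of index at least two.
\end{enumerate}
\end{maintheorem}

The smooth examples of \cite{Fur93} account for $\PP^3$, the quadric, the quintic del Pezzo 3-fold and genus~$12$. The other cases are Propositions~\ref{pro:index2}, \ref{pro:g3}, \ref{pro:g4}, \ref{pro:g68} and~\ref{pro:g7}.

\subsection{Index two}

\begin{proposition} \label{pro:index2}
For $1 \leq e \leq 4$, the following 3-fold $V_e$ is a terminal compactification of $\A^3$ of index~$2$, with boundary $S = \V(u)$ and $S^3 = e$:
\begin{align*}
V_1 &= \V(w^2 + y^3 + z^6 + xu^5) \subseteq \PP(1,1,1,2,3),\\
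V_2 &= \V(w^2 + y^4 + z^4 + xu^3) \subseteq \PP(1,1,1,1,2),\\
V_3 &= \V(zw^2 - y^3 + uxz + u^2w) \subseteq \PP^4,\\
V_4 &= \V(y^2 - zt - ux,\ w^2 - yt - uz) \subseteq \PP^5.
\end{align*}
\end{proposition}

\begin{proof}
Set $u = 1$. In $V_1$ and $V_2$, solve for~$x$. In $V_3$, replace $x$ by the coordinate $x + w^2$ and solve for~$w$. In $V_4$, solve for $z$ and then for~$x$. In each case we obtain~$\A^3$.

The boundary is a cone with vertex $P_x$ over an integral curve. This curve is smooth for $e \leq 2$ and has one cusp for $e \geq 3$. Singular points of $V_e$ are singular on the boundary, and the Jacobian criterion leaves only $P_x$ and, for $e = 3$, the point~$P_z$. The point $P_x$ has type $cE_8$, $cE_6$, $cA_2$ and $cA_1$ respectively, and $P_z \in V_3$ has type~$cA_1$. The index is given by adjunction.
\end{proof}

\subsection{Genus 3}

Theorem~\ref{mai:hyp} covers this case, but it can also be checked directly.

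\begin{proposition} \label{pro:g3}
The quartic~\eqref{eqn:quartic} is a terminal compactification of $\A^3$ with boundary $\V(a_0)$. It has one singular point, of type $cE_6$ and Milnor number~$60$.
\end{proposition}

\begin{proof}
On the patch $a_0 = 1$, the equation is $a_1 = -(w^2 + 4q^3 + t^4)$. The boundary $\V(a_1^2(4a_1a_3 - 3a_2^2) + t^4)$ is integral, and it is smooth outside the line $a_0 = a_1 = t = 0$. On this line, the derivative of~\eqref{eqn:quartic} with respect to $a_0$ is~$4a_2^3$. So the only singular point is~$P_{a_3}$.

On the patch $a_3 = 1$, define coordinates $s, q', w'$ by
\[
a_2 = s, \qquad a_1 = q' + s^2, \qquad a_0 = w' + 3sq' + s^3.
\]
By the symmetry $a_i \leftrightarrow a_{3-i}$ of~$\Delta$, the equation becomes
\[
w'^2 + 4q'^3 + t^4 + (w' + 3sq' + s^3)^3 (q' + s^2) = 0.
\]
It is semi-quasihomogeneous with principal part $w'^2 + 4q'^3 + t^4 + s^{11}$.
\end{proof}

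\subsection{Genus 4}

\begin{proposition} \label{pro:g4}
For general~$\lambda$, the complete intersection
\[
X_\lambda = \V(I,\ J + \lambda a_0^2 a_1 - t^3) \subseteq \PP^5
\]
is a terminal compactification of $\A^3$ of genus~$4$, with boundary $S_\lambda = \V(a_0)$.
\end{proposition}

\begin{proof}
On the patch $a_0 = 1$, the equation $I = 0$ eliminates~$a_4$. By~\eqref{eqn:cusp}, we are left with $\lambda a_1 = w^2 + 4q^3 + t^3$. This is $\A^3$ if $\lambda \neq 0$, and the product of a line and a $D_4$ singularity if $\lambda = 0$.

On the patch $a_1 = 1$ of $S_\lambda$, the equations eliminate $a_3$ and~$a_4$, leaving~$\A^2$. The rest of $S_\lambda$ is the line $a_0 = a_1 = a_2 = t = 0$. So for every~$\lambda$, the schemes $X_\lambda$ and $S_\lambda$ are complete intersections of dimensions $3$ and~$2$. In particular, the family is flat. Moreover, $S_\lambda$ is Cohen--Macaulay, irreducible and generically reduced, hence integral.

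The group $\SL$ acts on~$X_0$, and the translates of the patch $a_0 = 1$ cover it. So $X_0$ is canonical, and Proposition~\ref{pro:criterion} applies.
\end{proof}

\subsection{Genera 6 and 8}

For $m \in \{4, 5\}$, view $\Gr(2, m+1)$ as the variety of pencils of binary forms of degree~$m$. The pencil spanned by forms with coefficients $a_i$ and $b_i$ has Pl\"ucker coordinates $p_{ij} = a_i b_j - a_j b_i$. The coordinate $p_{01}$ is, up to a scalar, the leading coefficient of the Jacobian of the two forms. This Jacobian is non-zero, so the translates of the patch $p_{01} = 1$ cover the Grassmannian.

The coefficients of the third transvectant of the two forms are, up to scalars,
\[
L_0 = p_{03} - 3p_{12}, \qquad L_1 = p_{04} - 2p_{13},
\]
together with
\[
\begin{array}{ll}
L_2 = p_{14} - 3p_{23} & \text{if } m = 4,\\[2pt]
L_2 = p_{05} + p_{14} - 8p_{23}, \quad L_3 = p_{15} - 2p_{24}, \quad L_4 = p_{25} - 3p_{34} & \text{if } m = 5.
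\end{array}
\]
They span a representation of~$\SL$, with $\delta L_0 = 0$ and $\delta L_i$ a multiple of~$L_{i-1}$.

For $m = 4$, the variety $V_5 = \V(L_0, L_1, L_2)$ is the quintic del Pezzo 3-fold, with the action studied by Mukai and Umemura \cite{MU83}. On it, the Jacobian is proportional to the binary sextic with coefficients
\[
(c_0, \ldots, c_6) = (p_{01},\ \tfrac12 p_{02},\ \tfrac13 p_{03},\ \tfrac14 p_{04},\ \tfrac13 p_{14},\ \tfrac12 p_{24},\ p_{34}).
\]
The quadratic invariant $c_0c_6 - 6c_1c_5 + 15c_2c_4 - 10c_3^2$ of this sextic is
\[
R = p_{01}p_{34} - \tfrac32 p_{02}p_{24} + \tfrac53 p_{03}p_{14} - \tfrac58 p_{04}^2.
\]

\begin{proposition} \label{pro:g68}
Let $X_\lambda$ be either
\begin{enumerate}[label=(\alph*)]
\item the double cover $t^2 = R + \lambda p_{01}p_{02}$ of~$V_5$, where $m = 4$, or
\item the linear section $\V(L_0, L_1, L_2, L_3, L_4 + \lambda p_{02})$ of $\Gr(2,6)$, where $m = 5$.
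\end{enumerate}
For general~$\lambda$, it is a terminal compactification of $\A^3$ with boundary $S_\lambda = \V(p_{01})$, of genus $6$ in case~(a) and genus $8$ in case~(b).
\end{proposition}

\begin{proof}
We divide $X_\lambda$ into three parts.

\emph{The patch $p_{01} = 1$.} Here $\delta p_{02} = 2$, so we use Lemma~\ref{lem:slice} with $b = p_{02}$. A pencil with $p_{02} = 0$ is given by a matrix
\[
\begin{pmatrix} 1 & 0 & x_2 & x_3 & \cdots & x_m\\ 0 & 1 & 0 & y_3 & \cdots & y_m \end{pmatrix}.
\]
The equations $L_0 = L_1 = 0$ read $y_3 = -3x_2$ and $y_4 = -2x_3$. In case~(a), $L_2 = 0$ reads $x_4 = 9x_2^2$, the free coordinates are $x_2, x_3, t$, and
\[
R - t^2 = 72x_2^3 - \tfrac92 x_3^2 - t^2.
\]
In case~(b), $L_2 = L_3 = 0$ reads $y_5 = x_4 - 24x_2^2$ and $x_5 = 4x_2x_3$, the free coordinates are $x_2, x_3, x_4$, and
\[
L_4 = 6x_3^2 - 8x_2x_4 - 24x_2^3.
\]
In both cases, the displayed function is $\Ga$-invariant modulo the other equations. By Lemma~\ref{lem:slice}, $X_\lambda \setminus S_\lambda \cong \A^3$ for $\lambda \neq 0$, while $X_0 \setminus S_0$ is the product of a line and an $A_2$ or $A_1$ singularity.

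\emph{The locus $p_{01} = 0$, $p_{02} = 1$.} This part of $X_\lambda$ is $\Ga$-invariant and $\delta p_{12} = 1$ on it. A pencil with $p_{12} = 0$ is given by a matrix
\[
\begin{pmatrix} 1 & 0 & 0 & x_3 & \cdots & x_m\\ 0 & 0 & 1 & y_3 & \cdots & y_m \end{pmatrix}.
\]
In case~(a), the equations are $y_3 = y_4 = x_3 = 0$ and $t^2 = \frac32 x_4$. In case~(b), they are $y_3 = y_4 = x_4 = 0$, $y_5 = -8x_3$ and $x_5 = \lambda$. Both define a reduced affine line. So this open subscheme of $S_\lambda$ is~$\A^2$.

\emph{The locus $p_{01} = p_{02} = 0$.} Let $i < j$ be the pivot columns of the echelon form of the pencil, so $i + j \geq 3$. Then $p_{ij}$ is the only non-zero coordinate with index sum $i+j$. If $i + j \leq 2m-3$, then it appears in $L_{i+j-3}$, and the pencil does not satisfy the equations. So $i + j \geq 2m-2$, and this locus has dimension at most one.

As in Proposition~\ref{pro:g4}, it follows that the family is flat and that $S_\lambda$ is integral. The group $\SL$ acts on $X_0$ and the translates of the first patch cover it. So $X_0$ is Gorenstein and canonical, and Proposition~\ref{pro:criterion} applies. By adjunction, $-K_{X_\lambda} \sim S_\lambda$, which has degree $10$ in case~(a) and $14$ in case~(b).
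\end{proof}

\begin{remark}
Each of the 3-folds of genus $3$, $4$, $6$ and $8$ above is a disjoint union of $\A^3$, $\A^2$ and a line. It therefore has the integral homology groups of~$\PP^3$.
\end{remark}

\subsection{Genera 7, 9 and 10}

We blow up a curve in the boundary of a compactification of index~$2$, and then contract the old boundary. This is modelled on the classical link between $V_5$ and the 3-folds of genus~$12$ (see \cite{IP99}, \cite{Fur93}).

\begin{lemma} \label{lem:link}
Let $V$ be a terminal compactification of $\A^3$ of index~$2$, and let $C$ be a curve in its boundary, not contained in the singular locus of the boundary. Let $\varphi\colon Y \to V$ be a divisorial contraction from a $\mathbb Q$-factorial terminal 3-fold, contracting a divisor $E$ onto~$C$. Let $S \subseteq Y$ be the strict transform of the boundary. Assume that
\begin{enumerate}
\item the base locus of $\lvert -K_Y\rvert$ is a finite subset of~$S$, and $(-K_Y)^3 > 0$,
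\item $(-K_Y)^2 \cdot S = \sigma$ and $(-K_Y) \cdot S^2 = -\sigma$ for some $\sigma > 0$, and
\item $Y$ is Gorenstein, or some $\Theta \in \lvert -K_Y + S\rvert$ does not contain~$S$.
\end{enumerate}
Then $V$ has a Sarkisov link to a terminal compactification $X$ of $\A^3$ of index one with $(-K_X)^3 = (-K_Y)^3 + \sigma$.
\end{lemma}

\begin{proof}
We construct a diagram
\[
\begin{tikzcd}
& Y \arrow[ld, "\varphi"'] \arrow[r, dashed] & Y^+ \arrow[rd, "\psi"] &\\
V & & & X.
\end{tikzcd}
\]
Let $H$ be the pull-back of the boundary of~$V$. Then $S \sim H - E$ and $-K_Y \sim H + S \sim 2S + E$. By~(1), $-K_Y$ is nef and big. A curve $\Gamma$ with $K_Y \cdot \Gamma = 0$ is not contracted by~$\varphi$, so $S \cdot \Gamma = -H \cdot \Gamma < 0$ and $\Gamma \subseteq S$. Since $\sigma > 0$, there are only finitely many such curves. Let $Y^+$ be their flop, or $Y^+ = Y$ if there are none. We keep the names of divisors on~$Y^+$, and put $K = K_{Y^+}$ and $D = -K + S$.

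A general member of $\lvert -K_Y\rvert$ does not contain a flopping curve, so it is disjoint from all of them. Hence (1)--(3) also hold on~$Y^+$. By~(2),
\begin{equation} \label{eqn:zero}
(-K) \cdot D \cdot S = 0.
\end{equation}
One extremal ray of $Y^+$ is spanned by the flopped curves, or by the fibres of $\varphi$ if $Y^+ = Y$. Both $S$ and $D$ are positive on it. The other ray is $K$-negative. As $(-K) \cdot S^2 < 0$, the divisor $S$ is not nef, so it is negative on this second ray. Let $\psi\colon Y^+ \to X$ be its contraction. We claim that $\psi$ contracts $S$ to a point, that $D = \psi^*(-K_X)$ and that $K_X$ is Cartier.

Suppose that $Y^+$ is Gorenstein. Then it is factorial \cite[Lemma~5.1]{Kaw88} and has no small $K$-negative extremal contraction \cite{Cut88}. So $\psi$ contracts~$S$, and $X$ is Fano. If $\psi(S)$ were a curve, then $D = \psi^*(-K_X)$, and \eqref{eqn:zero} would give $K_X \cdot \psi(S) = 0$. So $\psi(S)$ is a point. By~\eqref{eqn:zero}, the Cartier divisor $D$ is trivial on the contracted ray, so it descends to the Cartier divisor~$-K_X$.

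Suppose instead that $\Theta$ exists. By~\eqref{eqn:zero}, the effective cycle $\Theta \cdot S$ is supported on flopped curves. If it is non-zero, then $D^2 \cdot S > 0$, because $D$ is positive on these curves. But $-K$ is nef and big on~$S$, so \eqref{eqn:zero} and the Hodge index theorem give $D^2 \cdot S \leq 0$. Hence $\Theta$ and $S$ are disjoint. Every curve in $S$ is then $D$-trivial, so $\psi$ contracts $S$ to a point and $D = \psi^*(-K_X)$. The system $\lvert D\rvert$ contains $\Theta$ and $S + \lvert -K\rvert$, so it has no base points by~(1). Therefore $\lvert -K_X\rvert$ has none, and $K_X$ is Cartier. This proves the claim.

The 3-fold $X$ is terminal and contains $Y \setminus (S \cup E) \cong \A^3$. The complement of this affine open set has pure codimension one, so it is the prime divisor $\psi(E) \sim -K_X$. Finally, $(-K_X)^3 = (-K) \cdot D^2 = (-K_Y)^3 + \sigma$.
\end{proof}

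\begin{proposition} \label{pro:g7}
There are terminal compactifications of $\A^3$ of genus $7$, $9$ and~$10$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:link} to a smooth curve $C$ in $V_e$ for $e = 3, 4, 5$.

\emph{The case $e = 3$.} Let $F = zw^2 - y^3 + uxz + u^2w$ be the equation of~$V_3$. Let $C$ be the twisted cubic
\[
[u, x, y, z, w] = [0,\ \alpha\beta^2,\ \alpha^2\beta,\ \beta^3,\ \alpha^3].
\]
It passes through the singular point~$P_z$, but not through~$P_x$. As in \cite{AK16} and \cite[Section~4]{Pae24}, we choose non-linear coordinates in which the contraction is a weighted blowup. On the patch $z = 1$, put
\[
\eta = y - x^2, \qquad \omega = w - x^3, \qquad v = u + 2x^2\omega - 3x^3\eta - 3x\eta^2 + u^2x^2.
\]
Then $x, v, \omega, \eta$ are local coordinates at~$P_z$, the ideal of $C$ is $(v, \omega, \eta)$, and
\[
F = xv + \omega^2 - \eta^3 + u^2\omega.
\]
Blow up with weights $(2,1,1)$ for $v, \omega, \eta$. Where $x \neq 0$, the function $v$ lies in the square of the ideal of $C$ in~$V_3$. So this weighted blowup glues with the ordinary blowup of $C \setminus \{P_z\}$ to a projective morphism $\varphi\colon Y \to V_3$.

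Let $\varepsilon$ be the exceptional coordinate and write $u = \varepsilon \bar u$. Over a neighbourhood of~$P_z$, the variety $Y$ is given by
\[
xv + \omega^2 + \varepsilon(\bar u^2\omega - \eta^3) = 0.
\]
The divisor $E = \V(\varepsilon)$ is prime and $\mathbb Q$-Cartier, so $Y$ is $\mathbb Q$-factorial. Along the fibre $x = \varepsilon = \omega = 0$ over~$P_z$, the derivatives with respect to $x$ and $\varepsilon$ are $v$ and~$-\eta^3$, which do not vanish together. So the only singularity of $Y$ on $E$ is the $\frac12(1,1,1)$ point where $\eta = 0$ in this fibre, and $Y$ is terminal. The quadrics through $C$ generate its ideal, so the base locus of their transforms is $\V(\varepsilon v, \omega, \eta)$. This is the $\frac12(1,1,1)$ point, and it lies on $S = \V(\bar u)$.

The cubic form $\theta = x^2w - 2xy^2 + yzw + uz^2$ satisfies
\[
y\theta - xF = -uz(x^2 - yz) - u^2xw - (xy - zw)(y^2 - xw).
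\]
The right-hand side lies in the square of the ideal of~$C$, and $y$ does not vanish on~$C$. So $\theta$ vanishes to order at least two along $C$ in~$V_3$. It does not vanish on the boundary. Since $-K_Y + S \sim 3H - 2E$, it gives the divisor $\Theta$ of Lemma~\ref{lem:link}(3).

\emph{The case $e = 4$.} Let $C \subseteq V_4$ be the rational normal quartic
\[
[u, x, y, z, w, t] = [0,\ \alpha\beta^3,\ \alpha^2\beta^2,\ \beta^4,\ \alpha^3\beta,\ \alpha^4].
\]
It avoids the singular point~$P_x$.

\emph{The case $e = 5$.} The smooth 3-fold $V_5$ has a normal hyperplane section whose only singularity is an $A_4$ point and whose complement is~$\A^3$ (see \cite{Fur93}). The minimal resolution of this surface has a $(-1)$-curve $\ell$ that meets the chain of $(-2)$-curves once, transversally (see \cite[Section~8.5]{Dol12}). On the resolution, $\lvert -K + \ell\rvert$ is the pull-back of the anticanonical system of a weak del Pezzo surface of degree~$6$. Its general member is a smooth elliptic curve that meets the chain once, transversally. So its image $C \subseteq V_5$ is a smooth elliptic sextic. Since $-\ell$ is not effective, $C$ spans the hyperplane and is an elliptic normal curve.

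For $e = 4, 5$, let $Y$ be the ordinary blowup of~$C$. It is Gorenstein, and $\lvert -K_Y\rvert$ has no base points because the ideal of $C$ is generated by quadrics.

It remains to compute the intersection numbers. Let $T$ be a general quadric section of $V_e$ containing~$C$. Away from~$P_z \in V_3$, the bundle $N_{C/V_e}^\vee(2)$ has rank two and is generated by the quadrics through~$C$. So $T$ is a smooth K3 surface, except for an $A_1$ point at $P_z$ when $e = 3$. Its strict transform lies in $\lvert -K_Y\rvert$ and contains no fibre of~$\varphi$, so it is isomorphic to~$T$. Under this isomorphism, $-K_Y$ and $S$ restrict to $2H - C$ and $H - C$. On $T$ we have $H^2 = 2e$, and $C^2 = 2g(C) - 2$ with an extra $\frac12$ from the $A_1$ point. We find:
\[
\begin{array}{ccccccc}
\toprule
e & H \cdot C & C^2 & (-K_Y)^3 & (-K_Y)^2 \cdot S & (-K_Y) \cdot S^2 & (-K_X)^3\\
\midrule
3 & 3 & -3/2 & 21/2 & 3/2 & -3/2 & 12\\
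4 & 4 & -2 & 14 & 2 & -2 & 16\\
5 & 6 & 0 & 16 & 2 & -2 & 18\\
\bottomrule
\end{array}
\]
So Lemma~\ref{lem:link} applies in all three cases and gives the last column.
\end{proof}

This completes the proof of Theorem~\ref{mai:fano}.

\subsection{Genus 5}

The Koras--Russell cubic $\V(x + x^2y + z^2 + t^3) \subseteq \A^4$ is smooth and factorial. It is diffeomorphic to~$\A^3$, but not isomorphic to it (see \cite{ML96}). Binary quintics lead to this 3-fold rather than to affine space.

\begin{proposition}
The intersection of three quadrics
\[
X = \V(I,\quad a_0a_5 - 3a_1a_4 + 2a_2a_3 - t^2,\quad a_1a_5 - 4a_2a_4 + 3a_3^2 - a_0t) \subseteq \PP^6
\]
is a factorial terminal Fano 3-fold of genus~$5$, and $X \setminus \V(a_0)$ is the Koras--Russell cubic.
\end{proposition}

\begin{proof}
On the patch $a_0 = 1$, the first two equations eliminate $a_4$ and~$a_5$. The third becomes $3w^2 + 12q^3 = t - a_1t^2$, which is the Koras--Russell cubic after rescaling.

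The patch $a_1 = 1$ of the boundary is $\A^2$, with coordinates $a_2, t$. The rest of the boundary is the line with coordinates $a_4, a_5$. So the boundary is integral. On this line, the Jacobian minor with respect to $a_0, a_1, a_2$ is~$12a_4^3$, so $X$ is smooth outside~$P_{a_5}$. At that point, eliminating $a_0$ and $a_1$ leaves
\[
3a_2^2 - 18a_2a_3a_4 + 12a_3^3 + a_4t^2 + (\text{terms of degree at least } 4),
\]
which is a $cD_4$ singularity. Factoriality follows as in Lemma~\ref{lem:factorial}.
\end{proof}

\end{document}
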